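# Large subgroups of fusion systems: a classification-free recognition of $\mathrm{PSL}_m(q)$ and $\mathrm{Aut}(G_2(3))$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Henke and Salati characterized the 2-fusion system of $\mathrm{Aut}(G_2(3))$ by a large subgroup $Q$ and a 2-local subgroup $M$ with $M/O_2(M)\cong \mathrm{SL}_3(2)$, $Y_M\not\le Q$ and $[Y_M,M]\le Q$. We solve the corresponding problem for all primes and all $\mathrm{SL}_n(q)$ with $n\ge3$, without assuming $[Y_M,M]\le Q$. The further examples are exactly the fusion systems of the groups between $\mathrm{PSL}_m(q)$ and $\mathrm{P\Gamma L}_m(q)$ with $m>n$. We also characterize the system of $\mathrm{Aut}(G_2(3))$ without assuming a large subgroup. The proofs do not use the classification of finite simple groups.

## 1. Introduction

Let $\mathcal F$ be a saturated fusion system over a finite $p$-group $S$. A subgroup $Q\le S$ is *large* if $C_S(Q)\le Q$ and $N_{\mathcal F}(U)\subseteq N_{\mathcal F}(Q)$ for all $1\ne U\le Z(Q)$. A finite group $M$ has *characteristic $p$* if $C_M(O_p(M))\le O_p(M)$. We write $Y_M$ for the largest elementary abelian normal $p$-subgroup of $M$ with $O_p(M/C_M(Y_M))=1$.

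### Previous results

**Theorem (Henke–Salati [HS, Theorem 1.5]).** *Let $p=2$, and let $Q=O_2(N_{\mathcal F}(Q))$ be large. Let $M$ be a group of characteristic 2 with Sylow subgroup $S$ and $\mathcal F_S(M)\subseteq\mathcal F$. Suppose that*

- (I) *$M/O_2(M)\cong \mathrm{SL}_3(2)$ and $V=[Y_M,M]$ is a natural module;*
- (II) *$Y_M\not\le Q$ and $V\le Q$.*

*Then $\mathcal F$ is the 2-fusion system of $\mathrm{Aut}(G_2(3))$.*

This translates a theorem of Meierfrankenfeld and Stroth [MS] on finite groups. Its proof requires the simple sections of the normalizer of $Q$ to be known simple groups [HS, Hypothesis 5.1], so it depends on the classification.

For finite groups, under a similar assumption on local subgroups, the modules $Y_M$ are described by the Local Structure Theorem [MSS]. In that setting Meierfrankenfeld, Parker and Stroth [MPS] prove the Global Structure Theorem for abelian $Q$, which concerns the subgroup generated by the $p$-local overgroups of $S$. For fusion systems, Onofrei [On] recognizes systems of Lie type from a given family of parabolic subsystems. According to [HS], Salati's thesis, which I have not seen, investigates how far [MSS] carries over to fusion systems. I know of no earlier strengthening of the Henke–Salati theorem.

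### New results

**Theorem A.** *Let $p$ be any prime, let $\mathcal F$ be saturated over the $p$-group $S$, and let $Q=O_p(N_{\mathcal F}(Q))$ be large. Let $M$ be a group of characteristic $p$ with Sylow subgroup $S$ and $\mathcal F_S(M)\subseteq\mathcal F$. Put $M^\circ=\langle Q^M\rangle$ and $V=[Y_M,M^\circ]$. Suppose that*

- (i) *$M^\circ/C_{M^\circ}(V)\cong \mathrm{SL}_n(q)$, where $n\ge3$ and $q$ is a power of $p$, and $V$ is a natural module;*
- (ii) *$Y_M\not\le Q$.*

*Then one of the following holds.*

1. *$V\not\le Q$, and $\mathcal F$ is the $p$-fusion system of a group $G$ with $\mathrm{PSL}_m(q)\le G\le \mathrm{P\Gamma L}_m(q)$ and $m>n$.*
2. *$V\le Q$, $(n,q)=(3,2)$, and $\mathcal F$ is the 2-fusion system of $\mathrm{Aut}(G_2(3))$.*

*All these systems occur. In particular, no exotic system satisfies the hypotheses.*

Under (I) and (II) we have $Q\not\le O_2(M)$, so $M=M^\circ O_2(M)$. Thus Theorem A contains the Henke–Salati theorem. It follows from the next two results, the first of which assumes no large subgroup.

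**Theorem B.** *Let $\mathcal F$ be saturated over a 2-group $S$. Suppose that $Z=\Omega_1Z(S)$ has order 2 and that $C_{\mathcal F}(Z)$ is constrained. Let $Y\trianglelefteq S$ be elementary abelian of order 16, and suppose that $\mathrm{Aut}_S(Y)\le\Lambda\le\mathrm{Aut}_{\mathcal F}(Y)$, where $\Lambda\cong\mathrm{SL}_3(2)$ and $C_Y(\Lambda)=1$. If $Y\not\le O_2(C_{\mathcal F}(Z))$, then $\mathcal F$ is the 2-fusion system of $\mathrm{Aut}(G_2(3))$.*

**Theorem C.** *Let $\mathcal F$ be saturated over the $p$-group $S$, and let $Q=O_p(N_{\mathcal F}(Q))$ be large. Let $V\trianglelefteq S$ be an $\mathbb F_q$-space of dimension $n\ge3$ with $\mathrm{SL}(V)\le\mathrm{Aut}_{\mathcal F}(V)\le\mathrm{\Gamma L}(V)$. If $V\not\le Q$, then $\mathcal F$ is the $p$-fusion system of a group between $\mathrm{PSL}_m(q)$ and $\mathrm{P\Gamma L}_m(q)$, for some $m>n$.*

None of the proofs uses the classification. We use the identification theorem of [HS] only after proving that $|S|=2^7$ and that the normalizer of $Q$ is solvable.

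The opening of Section 3 follows [MS] and [HS]. The intersections $W_u\cap W_v$ studied there come from the theory of large extraspecial subgroups of Aschbacher and Timmesfeld (see [As, §8]). Section 4 uses Hua's identity and the classical argument that normal spreads are Desarguesian (cf. [Se]).

## 2. Tools

We write $[a,b]=a^{-1}a^b$ and $A^\#=A\setminus\{1\}$. A *point* of a vector space is a 1-dimensional subspace. Basic facts on fusion systems are in [AKO].

### Localities

We work in the subcentric linking locality $(\mathcal L,\Delta,S)$ of $\mathcal F$. It exists by [Ch, Ol, He], and by [GL] its existence does not depend on the classification. We write $N(P)$ and $C(P)$ for normalizers and centralizers in $\mathcal L$. The following facts are in [He] and [HS, §§3–4].

**(L1)** The set $\Delta$ is closed under $\mathcal F$-conjugacy and overgroups in $S$. It contains every fully normalized $P$ with $N_{\mathcal F}(P)$ constrained. For $P\in\Delta$, $N(P)$ is a finite group of characteristic $p$, and $N_{\mathcal F}(P)=\mathcal F_{N_S(P)}(N(P))$. If also $P\trianglelefteq S$, then $S\in\mathrm{Syl}_p(N(P))$ and $O_p(N(P))=O_p(N_{\mathcal F}(P))$.

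**(L2)** For $P\in\Delta$, the morphisms $P\to S$ of $\mathcal F$ are the conjugations by those $g\in\mathcal L$ with $P^g\le S$. Conjugation by such a $g$ is an isomorphism $N(P)\to N(P^g)$. If also $(P^g)^h\le S$, then $gh$ is defined and these isomorphisms compose accordingly.

**(L3)** If $Q$ is large, then $Q$ is weakly closed and $C(Q)\le Q$. Moreover $U\in\Delta$ and $N(U)\le N(Q)$ for all $1\ne U\le Z(Q)$.

All subgroups of $\mathcal L$ carry the same product. Hence a commutator may be computed in any subgroup containing both entries.

We need the following case of [HS, Theorem 5.2], in which the assumption on simple sections is vacuous.

**(HS)** *Let $p=2$. Suppose that $Q\le S$ satisfies $C(Q)\le Q$, and that $U\in\Delta$ and $N(U)\le N(Q)$ for all $1\ne U\le Z(Q)$. Suppose that $N(Q)$ is solvable with $O_2(N(Q))=Q$, and that a subgroup $M\ge S$ of $\mathcal L$ satisfies (I) and (II). Then $\mathcal F$ is the 2-fusion system of $\mathrm{Aut}(G_2(3))$.*

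### Linear algebra

For $n\ge3$ we have $H^1(\mathrm{SL}_n(q),\mathbb F_q^n)=0$, except that this group has order 2 for $\mathrm{SL}_3(2)$ [Be].

**Lemma 2.1.** *Let $\Lambda=\mathrm{SL}_3(2)$ act on $Y=\mathbb F_2^4$ with $C_Y(\Lambda)=0$. Then $V=[Y,\Lambda]$ is a natural module. For $y\in Y\setminus V$ and each involution $\tau\in\Lambda$ we have $[y,\tau]\in C_V(\tau)\setminus[V,\tau]$.*

*Proof.* The irreducible modules have dimensions $1,3,3,8$, which gives the first claim. The group $\Lambda$ fixes none of the eight elements of $Y\setminus V$ and has no proper subgroup of index less than 7. So it is transitive on them, with stabilizers of odd order. Clearly $[y,\tau]\in C_V(\tau)$. If $[y,\tau]=[v,\tau]$ with $v\in V$, then $\tau$ fixes $y+v$, which is impossible. ∎

**Lemma 2.2.** *Let $H\le\mathrm{\Gamma L}(U)$, with $\dim U\ge2$, contain a Sylow $p$-subgroup $H_p$ of $\mathrm{SL}(U)$ and fix no proper nonzero subspace. Then $\langle H_p^H\rangle=\mathrm{SL}(U)$.*

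*Proof.* Consider the points $Z$ such that $\langle H_p^H\rangle$ contains every transvection with centre $Z$. This set is nonempty and $H$-invariant. With two points it contains all points of their span. Hence it contains every point. ∎

We also use the standard consequences of Galois descent and the normal basis theorem.

**(G)** A semilinear, nonlinear automorphism of an $\mathbb F_q$-space $U$ fixes at most $|U|^{1/2}$ vectors. If $\langle f\rangle$ acts semilinearly on $U$ and faithfully on $\mathbb F_q$, then $C_U(f)$ spans $U$, and $U$ is a free $\mathbb F_p\langle f\rangle$-module.

## 3. Proof of Theorem B

Put
$$Z=\langle z\rangle,\quad V=[Y,\Lambda],\quad C=C(Z),\quad Q=O_2(C),\quad M=N(V),\quad K=C(V).$$
Every nontrivial normal subgroup of $S$ contains $Z$, and $Z\in\Delta$. Let $M_0\le N(Y)$ be the preimage of $\Lambda$, so that $S\le M_0\le M$. Since $\Lambda$ is faithful on $V$, the group $M_0\cap K$ centralizes $Y$. Fix $y\in Y\setminus V$. A *line* of $V$ is a subgroup of order 4.

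### Step 1. The group $W$

Since $Y\not\le Q$ and $C_C(Q)\le Q$, the group $Q$ acts nontrivially on $V$. It is normal in $C_M(z)$, so it induces the four-group of transvections with centre $Z$. By Lemma 2.1,
$$C_Q(V)=C_Q(Y),\qquad [y,w]\in C_V(w)\setminus Z\quad\text{for } w\in Q\setminus K. \tag{3.1}$$
Thus $V=[y,Q]Z\le Q$ and $Y\cap Q=V$.

Put $W=\langle V^C\rangle\le Q$. Then $[W,Q]\le Z$ and $\Phi(W)\le Z$. The formula $V=[y,Q]Z$ now gives, for $y,\tilde y\in Y\setminus V$ and $c,d\in C$,
$$y^cW=\tilde y^dW\ \Longrightarrow\ V^c=V^d. \tag{3.2}$$
If $W\le K$, then $Y$ centralizes $W$ and $Q/W$, so $Y\le O_2(C)$, which is false. Hence $W$ also induces on $V$ all transvections with centre $Z$.

For $v=z^g\in S$ put $W_v=W^g\trianglelefteq C(v)$. By (L2) this does not depend on $g$. For $v\in V^\#$ we have $V\le W_v\le M_0$, and $K$ normalizes $W_v$. Put
$$G=\langle W_v: v\in V^\#\rangle\le M_0.$$
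Then $G\trianglelefteq M$, and $G$ induces $\mathrm{GL}(V)$ on $V$.

### Step 2. $Y\trianglelefteq M$ and $[Y,K]=1$

The group $C_S(G)$ is normal in $S$ and does not contain $z$, so it is trivial. Thus $C_K(G)$ is a normal subgroup of $M$ of odd order, and so $C_K(G)=1$. Consider
$$Y^*=\{k\in K:[G,k]\le V,\ [G\cap K,k]=1\}\trianglelefteq M.$$
It contains $Y$. The map $k\mapsto[\,\cdot\,,k]$ embeds it in the cocycle group $Z^1(\mathrm{GL}(V),V)$, which has order 16. Hence $Y=Y^*$.

The group $K$ now induces a 2-group on $Y$, and its Sylow subgroup $S\cap K$ centralizes $Y$. So $[Y,K]=1$.

### Step 3. Subgroups attached to lines

For a line $\ell=\langle u,v\rangle$ put $L_\ell=\langle W_u,W_v\rangle$ and $I_\ell=W_u\cap W_v$. The group $L_\ell$ induces the full stabilizer of $\ell$ in $\mathrm{GL}(V)$, and $[I_\ell,L_\ell]\le\ell$. So neither group depends on the choice of $u,v$. Since $\Phi(I_\ell)\le\langle u\rangle\cap\langle v\rangle=1$, the group $I_\ell$ is elementary abelian, and $V\le I_\ell\trianglelefteq K$.

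Put
$$N_1=\prod_\ell I_\ell,\qquad N_2=\prod_{v\in V^\#}(W_v\cap K).$$
These are normal 2-subgroups of $M$, the quotient $N_2/N_1$ is abelian, and $[K,G]\le N_2$.

The group $G/N_2$ is a central extension of $\mathrm{SL}_3(2)$. It is generated by the four-groups $W_vN_2/N_2$, on which the groups $C_G(v)$ act irreducibly, so it is perfect. The only proper perfect central extension of $\mathrm{SL}_3(2)$ is $\mathrm{SL}_2(7)$, which contains no four-group. Therefore
$$G\cap K=N_2. \tag{3.3}$$

Let $\ell_1,\ell_2,\ell_3$ be the lines through $z$, and take $v\in\ell_1\setminus Z$. Some $g\in C_{W_v}(z)$ maps $\ell_2$ to $\ell_3$, and $[I_{\ell_2},g]\le W\cap W_v=I_{\ell_1}$. Hence $I_{\ell_3}\le I_{\ell_1}I_{\ell_2}$. The same holds at every point, so $N_1$ is the product of the $I_\ell$ over any three nonconcurrent lines.

In particular $N_1=(N_1\cap W_u)(N_1\cap W_v)$ for $u\neq v$. As $W_u\cap W_v\le N_1$, this gives
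$$W_uN_1\cap W_vN_1=N_1\qquad(u\ne v). \tag{3.4}$$

Fix a line $\ell$ not containing $z$. Choose a 3-element $t\in L_\ell$ that fixes $z$ and permutes $\ell^\#$ cyclically. Since $N_1=(N_1\cap W)I_\ell$, we have
$$[N_1,t]\le N_1\cap W. \tag{3.5}$$

### Step 4. Distinct $C$-conjugates of $V$ meet in $Z$

Suppose that $U=V\cap V^c$ is a line, with $c\in C$, and put $y'=y^c$. For $v\in U^\#$, conjugating Step 1 by $c$ gives $V^c\le W_v$ and $[y',W_v]\le V^c$. Thus $V^c\le I_U$, so $[V,V^c]=1$, and $y'\in K$ by (3.1). Moreover $L_U$ fixes the coset $y'N_1$.

Since $[y',G]\le N_2$ and $N_2/N_1$ is abelian, $C_{N_2/N_1}(y')$ is $G$-invariant. It contains the image of $W\cap K$, so it equals $N_2/N_1$. By (3.3), the coset $y'N_1$ is therefore fixed by $L_UN_2=N_G(U)$. So for $g\in G$ the coset $(y'N_1)^g$ depends only on the line $\ell=U^g$. Call it $y_\ell$.

Let $\ell\ne\ell'$ be lines, and let $u,v$ be the two elements of $V$ outside $\ell\cup\ell'$. Each of $W_u$ and $W_v$ contains an element mapping $\ell$ to $\ell'$. So $y_\ell^{-1}y_{\ell'}$ lies in both $W_uN_1/N_1$ and $W_vN_1/N_1$. It is trivial by (3.4). Hence $G$ fixes $y'N_1$.

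By (3.5) and coprime action, $t$ centralizes the 2-group $\langle y'\rangle N_1/(N_1\cap W)$. By (3.2), $t$ normalizes $V^c$, and hence $U$. But $t$ moves every line through $z$. This is a contradiction.

### Step 5. If $c\in C$ and an element of $V^c\setminus Z$ centralizes $V$, then $[V,V^c]=1$

We may assume $V^c\ne V$. The given element centralizes $Y$, so $Y$ normalizes $V^c$ by Step 4. Hence $[Y,V^c]\le V\cap V^c=Z$, and (3.1) gives $V^c\le K$.

### Step 6. $W$ is extraspecial

Let $U=\langle z,x\rangle$ be the $S$-invariant line, and put $I=I_U$.

First, $I\cap Z(W)=Z$. Otherwise take $a\in (I\cap Z(W))\setminus Z$. The group $\langle a\rangle U$ has order 8 and is $L_U$-invariant. The centralizer of $W$ in it has index 2. So does the centralizer of $W_x$, which is an $L_U$-conjugate of $W$. Thus $C_S(L_U)\ne1$. This is impossible, since $C_S(L_U)$ is normal in $S$ and does not contain $z$.

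By Steps 1 and 5 there is $h\in C$ with $V^h\cap K=Z$. Write $V^h=\langle z,e,f\rangle$, where $C_V(f)=U$ and $x^e=xz$. For $k\in W_x\cap K$ we have $[f,k]\in W\cap W_x=I$. This gives a homomorphism
$$\theta:W_x\cap K\to I/V,\qquad k\mapsto[f,k]V.$$

We claim that $\ker\theta\le I$. Let $k\in\ker\theta$. The involution $f$ inverts $[f,k]\in V$, so $[f,k]\in U$. Also $[f,y]\in U\setminus Z$ by (3.1). Hence some $k_1\in\{k,ky\}$ has $[f,k_1]\in Z$. By Step 4, $k_1$ normalizes $V^h$. Thus $[e,k_1]\in V^h\cap K=Z$, and so $[e,k]\in V$. Then $k^e\in W_x\cap W_{xz}=I$, and $k\in I$. This proves the claim.

It follows that $|W|=4|W_x\cap K|\le4|I|\,|I/V|=|I|^2/2$. On the other hand, $IZ(W)/Z(W)$ is totally isotropic in the symplectic space $W/Z(W)$. So
$$(|I|/2)^2\le |W|/|Z(W)|.$$
Together these inequalities give $Z(W)=Z$ and $|W|=|I|^2/2$. Thus $W$ is extraspecial and $C_W(I)=I$.

### Step 7. Distinct $C$-conjugates of $V$ do not commute

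Suppose that $V^c\ne V$ commutes with $V$. Then $Y^c\le K$ by (3.1), so $Y^c$ centralizes $Y$ and normalizes $I$.

There is an element $x'\in (V^c\cap I)\setminus Z$. Indeed, if $I$ centralizes $V^c$, then $V^c\le I$. Otherwise $[y^c,I]\le V^c\cap I$ is not contained in $Z$, by (3.1). By Step 4, $E=\langle z,x,x'\rangle$ has order 8.

As $E\le W\cap W_x$, the extraspecial groups $W$ and $W_x$ induce on $E$ all transvections with centres $\langle z\rangle$ and $\langle x\rangle$, respectively. Choose $r\in W_x$ fixing $x'$ with $z^r=zx$. Since $z\in V^c\le W_{x'}$ and $r$ normalizes $W_{x'}$, we get $E\le W_{x'}$. So $W_{x'}$ induces all transvections with centre $\langle x'\rangle$, and $H=N(E)$ induces $\mathrm{GL}(E)$.

We have $Y\le H$, and $N(U)=N_C(U)L_U\le M$ by Step 4. So for each line $\ell=U^g$ of $E$, with $g\in H$, the groups $Y_\ell=Y^g$ and $V_\ell=V^g$ are well defined. If $z\in\ell$, we can take $g\in C$.

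By Steps 4 and 2, the line $\langle z,x'\rangle$ gives the groups $Y^c$ and $V^c$. Since $H$ is 2-transitive on lines, the seven groups $V_\ell$ are distinct and the seven groups $Y_\ell$ commute pairwise. Put
$$J=\langle Y_\ell:\ell\rangle,\qquad A=\langle V_\ell:\ell\rangle\ge E,$$
and choose $y_\ell\in Y_\ell\setminus V_\ell$. The group $J$ is elementary abelian, so it normalizes $W_v$ for every $v\in E^\#$.

If $z\in\ell$, then $V_\ell\le W$. The other four $V_\ell$ are conjugate under $W$, and each meets $W$ in at least $\ell$. Therefore
$$|AW/W|\le2. \tag{3.6}$$

For $v\in E^\#$ we have $[J,W_v,W_v]\le\langle v\rangle\le A$. Also $W_v$ induces a regular four-group on the four lines missing $v$. Hence $\prod_{\ell\not\ni v}y_\ell\in A$.

Let $\ell,\ell'$ be two lines through $z$, and take $v\ne z$ on the third such line. The lines missing $v$ are $\ell$, $\ell'$ and two lines $m,m'$ missing $z$. Since $m$ and $m'$ are $W$-conjugate,
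$$y_\ell y_{\ell'}\in y_my_{m'}A\subseteq AW.$$
So the three elements $y_\ell$ with $z\in\ell$ lie in one coset of $AW$. By (3.6), two of them are congruent modulo $W$. By (3.2) the corresponding $V_\ell$ coincide, which is a contradiction.

### Step 8. Conclusion

Suppose that $I\ne V$. Then $|W_x\cap K|=|I|^2/8>|I|$, so we can choose $k\in(W_x\cap K)\setminus I$. By Step 6, $i=[f,k]$ lies in $I\setminus V$. It commutes with $f$, being an involution inverted by $f$.

Both $f^k=fi$ and $f^{ky}=f[f,y]i$ commute with $f$. One of them commutes with $e$, because $[f,y]\in U\setminus Z$ does not. So for some $k_1\in\{k,ky\}$, Step 5 shows that $V^{hk_1}$ commutes with $V^h$. By Step 7 these two groups are equal. Then $[f,k_1]\in V^h\cap K=Z$, contrary to $i\notin V$.

Hence $I=V$, $W\cong2^{1+4}_+$ and $N_2=V$. Now (3.3) and Step 2 give $K=Y^*=Y$. Therefore $|S|=2^7$, $M/Y\cong \mathrm{SL}_3(2)$, $Y_M=Y$, and $Q=W(Q\cap Y)=W$.

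In particular $Z(Q)=Z$ and $N(Q)=C$. The group $C/Q$ embeds in $\mathrm{Out}(Q)\cong \mathrm{Sym}(3)\wr C_2$, so $C$ is solvable. Thus (HS) applies, and Theorem B follows. ∎

## 4. Proof of Theorem C

Put $\mathbb F=\mathbb F_q$, $C=N(Q)$ and $M=N(V)$. Choose $1\ne z\in V\cap Z(S)$ and put $Z=\mathbb Fz$. We write elementary abelian groups additively when convenient.

### Step 1. $Q$ is elementary abelian

As $V\not\le Q$, the group $Q$ acts nontrivially on $V$. It is normal in $C_M(z)$, which is irreducible on $V/Z$. So $Q$ centralizes $V/Z$, and hence acts linearly on $V$. Since $C_M(z)$ is also irreducible on the group of transvections with centre $Z$, the group $Q$ induces all of them. It follows that $V\cap Q=[V,Q]=Z$ and $Z\le A:=\Omega_1Z(Q)$.

Now $V$ centralizes $Q/A$ but does not lie in $O_p(C)$. So $[A,V]\ne1$, and $A$ too induces all transvections with centre $Z$.

For a point $Z_i=Z^g$ of $V$, with $g\in M$, put $Q_i=Q^g$ and $A_i=A^g$. Then $N_M(Q_i)=N_M(Z_i)$. By (L3), this group contains $C_M(b)$ for every $b\in A_i^\#$.

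Choose $Z_2$ so that $ZZ_2$ is the $S$-invariant 2-space of $V$. Put
$$H=C_M(ZZ_2),\quad X=A\cap H,\quad X_2=A_2\cap H,\quad D=\langle A,A_2\rangle,\quad T=XX_2.$$
Then $|A:X|=q$, and some $d\in D$ interchanges $Z$ and $Z_2$.

For $b\in A_2^\#$ we have $C_A(b)\le N_A(Z_2)=X$. Thus $A_2\cap Q=1$, and likewise $A\cap Q_2=1$. Hence $[Q\cap H,X_2]\le Q\cap A_2=1$. So $T=X\times X_2$, and
$$C_A(b)=X\quad(b\in X_2^\#),\qquad [H,D]\le T. \tag{4.1}$$

Put $Q^0=Q\cap H$, so that $Q=AQ^0$. By (4.1), $Q^0X_2$ is $D$-invariant, so it contains $(Q^0)^d=Q_2\cap H$. Therefore $|Q^0\cap Q_2|\ge|Q^0|/|X|$. But $Q^0\cap Q_2$ is normal in $AQ^0=Q$ and meets $A$ trivially, so it is trivial. Hence $Q^0=X$ and $Q=A$.

Also $S=QN_S(Z_2)$ normalizes $X$ and the $p$-group $QX_2$. So $X_2\le S$.

We record a consequence of (L3). Suppose that $a\in Q^\#$, $g\in\mathcal L$ and $a^g\in Q$. Then $Q^g$ is a $p$-subgroup of $C(a^g)\le C$, so $Q^g=Q$ by Sylow's theorem and weak closure. Hence, for any $u=a^g\in S$ with $a\in Q^\#$, the group $Q_u:=Q^g\trianglelefteq C(u)$ is well defined. It is compatible with conjugation, and
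$$Q_b=Q_u\quad\text{for all } 1\ne b\in Q_u\cap S. \tag{4.2}$$

### Step 2. An $\mathbb F$-structure on $X$

Write $Z_2=\mathbb Fz_2$. Let $a_\lambda\in Q$ induce $z_2\mapsto z_2+\lambda z$, and let $a'_\lambda\in Q_2$ induce $z\mapsto z+\lambda z_2$. Commutation with these elements gives homomorphisms
$$\sigma(\lambda):X_2\to X,\qquad \tau(\lambda):X\to X_2.$$
They are additive in $\lambda$, and bijective for $\lambda\ne0$ by (4.1).

For $\lambda\ne0$, the conjugates $Q_2^{a_\lambda}$ and $Q^{a'_{1/\lambda}}$ belong to the same point of $V$, so they are equal. Intersecting with $T$ gives $\sigma(\lambda)^{-1}=\tau(\lambda^{-1})$. Identify $X_2$ with $X$ through $\sigma(1)$. Apply Hua's identity
$$aba=a-\bigl(a^{-1}+(b^{-1}-a)^{-1}\bigr)^{-1}$$
in $\mathbb F$ and in $\mathrm{End}(X)$. For $\lambda\mu\ne0,1$ it gives
$$\sigma(\lambda)\tau(\mu)\sigma(\lambda)=\sigma(\lambda^2\mu),$$
and this is clear when $\lambda\mu\in\{0,1\}$. Taking $\lambda=1$ gives $\tau=\sigma$. Induction then gives $\sigma(\lambda^j)=\sigma(\lambda)^j$. Since $\mathbb F^\times$ is cyclic, $\sigma$ is a ring homomorphism.

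So $X$ is an $\mathbb F$-space, with the original scalar multiplication on $Z$. Write $|Q|=q^k$. Then $k\ge n\ge3$, because $|Q:C_Q(V)|=q^{n-1}$.

Put $\Gamma=C/Q\le\mathrm{Aut}(Q)$, and identify $Q/X$ with $\mathbb F$ through $a_\lambda\mapsto\lambda$. The image of $X_2$ in $\Gamma$ is
$$\overline{X}_2=\{1+f: f\in\mathrm{Hom}_{\mathbb F}(Q/X,X)\}.$$
The group $N_S(Z_2)$ is semilinear on $V$ and respects commutators. Hence $S$ acts semilinearly on $X$ and on $Q/X$, with the same field automorphism on both. This has the following consequence.

**(∗)** *If $g\in N_\Gamma(X)$ is a $p$-element with $|Q:C_Q(g)|=q$, then $[Q,g]\le X$ and $|X:C_X(g)|\in\{1,q\}$.*

Indeed, we may conjugate $g$ into $S/Q$ within $N_\Gamma(X)$. If its field automorphism were nontrivial, (G) would give $|C_Q(g)|\le q^{k/2}<q^{k-1}$. So $g$ is linear on $X$ and on $Q/X$, and (∗) follows.

### Step 3. $Q$ is an $\mathbb F$-space with $\mathrm{SL}(Q)\le\Gamma\le\mathrm{\Gamma L}(Q)$

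Let $\mathcal X$ be the set of $\Gamma$-conjugates of $X$. It has more than one member, because $C_V(X)=ZZ_2$ is moved by $N_M(Z)$.

Choose $X'\in\mathcal X\setminus\{X\}$ with $|X\cap X'|$ maximal. Take $0\ne a\in X\cap X'$ and $x'\in X'\setminus X$. There is $g\in \overline X_2$ with $[x',g]=a$. Then $X'\cap X'^g$ contains $X\cap X'$ and $x'+a$, so $X'^g=X'$ by maximality. Applying (∗) to $X'$ gives
$$\mathbb Fa=[Q,g]\le X',\qquad |X':X\cap X'|=q.$$
So the maximal intersection has the least possible order $q^{k-2}$, and the argument applies to every $X'\ne X$. Thus $X+X'=Q$, and $X\cap X'$ is an $\mathbb F$-hyperplane of $X$. The $\overline X_2$-conjugates of $X'$ cover $Q\setminus X$. Consequently:

**(∗∗)** *For distinct $X',X''\in\mathcal X$, the members of $\mathcal X$ containing $X'\cap X''$ cover $Q$.*

The intersection $X_0$ of all members of $\mathcal X$ is a subspace of $X$. The elements $1+f$ with $f\in\mathrm{Hom}_{\mathbb F}(Q/X,X_0)$ centralize $X_0$ and $Q/X_0$, so they lie in $O_p(\Gamma)=1$. Hence $X_0=0$.

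For $0\ne a\in Q$, let the *component* $I(a)$ be the intersection of the members of $\mathcal X$ containing $a$. It is a subspace of each such member.

We claim that $|I(a)|=q$. Otherwise choose $X'\not\supseteq I(a)$, and then $X''\not\supseteq I(a)\cap X'$. The subgroup $I(a)\cap X'\cap X''$ has index greater than $q$ in $I(a)$. But by (∗∗), some member of $\mathcal X$ contains both $I(a)$ and $X'\cap X''$, the latter with index $q$. This is a contradiction.

So the components form a $\Gamma$-invariant partition of $Q$, and those inside $X$ are its points. Each element lies in two members of $\mathcal X$, so by (∗∗) any two elements lie in a common member. Thus the sum of two components is a union of components.

Fix $w\notin X$ and $0\ne x_0\in X$. The component $I(x_0+w)$ is the graph of an additive bijection $\mathbb Fx_0\to I(w)$. Use it to make $I(w)$, and hence $Q=X\oplus I(w)$, an $\mathbb F$-space. For $x\in X\setminus\mathbb Fx_0$,
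$$I(x+w)\subseteq(\mathbb Fx+\mathbb Fw)\cap\bigl(\mathbb F(x-x_0)+\mathbb F(x_0+w)\bigr)=\mathbb F(x+w).$$
Replacing $x_0$ by such an $x$ gives the same conclusion for the remaining elements of $X$. Every component outside $X$ meets $X+w$. So the components are exactly the points of $Q$, and $\Gamma\le\mathrm{\Gamma L}(Q)$.

The members of $\mathcal X$ are now hyperplanes. By (∗∗) and $X_0=0$, all hyperplanes occur. Since $\overline X_2$ is the full transvection group with axis $X$, we get $\mathrm{SL}(Q)\le\Gamma$.

### Step 4. The subgroup $R$

Put $B=N(Z)\le C$, and define
$$P=\{g\in C_B(Z):[Q,g]\le Z\},\qquad B_0=O^{p'}(C_B(Z)),\qquad S_0=C_S(Z).$$
Then $V\le P\trianglelefteq B$, the group $P/Q$ is elementary abelian of order $q^{k-1}$, and $B_0/P\cong\mathrm{SL}(Q/Z)$.

For a point $Z_i=Z^g$ of $V$, with $g\in M$, put $P_i=P^g\trianglelefteq N(Z_i)$. The group $Q_2\cap P=X_2\cap P$ has order $q$, so it equals $Z_2$. By 2-transitivity, $Q_i\cap P_j=Z_i$ for any distinct points $Z_i,Z_j$.

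Put $R=P\cap P_2$. By (4.1), the group $(P\cap H)X_2$ is $D$-invariant. It has order $q^{3k-4}$ and contains $P\cap H$ and $P_2\cap H$, each of order $q^{2k-2}$. Hence $|R|\ge q^k$. Since $R\cap Q=Z$, we obtain
$$|R|=q^k,\qquad P=QR,\qquad V\le R.$$
Also $\Phi(R)\le Q\cap Q_2=1$, so $R$ is elementary abelian.

Let $Z_3$ be a point of $V$ outside $ZZ_2$. Then $R$ centralizes $Z_3$ and normalizes $Q_3$. So
$$[R,C_{Q_3}(Z)]\le P\cap Q_3=Z_3,\qquad [R,C_{Q_3}(Z_2)]\le P_2\cap Q_3=Z_3.$$
These two centralizers generate $Q_3$. Hence $R\le P_3$, and $R=P\cap P_3$ by comparing orders. Repeating the argument with $Z_3$ in place of $Z_2$ shows that $R$ is the intersection of all the $P_i$. Therefore $R\trianglelefteq M$.

### Step 5. $B$ normalizes $R$

The group $QX_2$ is normal in $N_C(X)$. Every $g\in QX_2\setminus T$ has $C_T(g)=X$, so an abelian subgroup of $QX_2$ not contained in $T$ has order at most $q^k$. Since $k\ge3$,
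$$T\text{ is the only abelian subgroup of order }q^{2k-2}\text{ in }QX_2. \tag{4.3}$$

The $N_C(X)$-conjugates of $X_2$ are therefore complements to $X$ in $T$. By (4.2) they meet pairwise trivially, so there are at most $q^{k-1}$ of them. As $|Q:N_Q(X_2)|=q$, we get
$$|N_C(X):QN_C(X_2)|\le q^{k-2}.$$
Every orbit of $\mathrm{SL}(X)$ on proper nonzero subspaces of $X$ is longer than $q^{k-2}$. So $N_C(X_2)$ fixes no such subspace. It contains $N_S(Z_2)$, so by Lemma 2.2 it induces at least $\mathrm{SL}(X)$ on $X$. In particular it is transitive on the points $[Q,b]$ with $b\in X_2^\#$. Hence
$$\text{every element of }X_2\text{ is }C\text{-conjugate into }Z_2\le R. \tag{4.4}$$

The group $N_B(X_2)$ normalizes $X_2\cap P=Z_2$, and hence $R$. It fixes no subspace strictly between $Z$ and $X$. The group $N_B(R)$ also contains $S$, whose proper invariant subspaces in $Q$ all lie in $X$, and $N_M(Z)$, which moves $X$. So $N_B(R)$ is irreducible on $Q/Z$. By Lemma 2.2, $B_0$ normalizes $R$.

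Call $R'\le P$ a *companion* if it is abelian and $B_0$-invariant, with $R'\cap Q=Z$ and $R'Q=P$. Then $R'/Z$ is the graph of a $B_0$-homomorphism $\varphi:R/Z\to Q/Z$. Commutation identifies $R/Z$ with $\mathrm{Hom}_{\mathbb F}(Q/Z,Z)$. There are four cases.

- If $k\ge4$, the stabilizer in $\mathrm{SL}(Q/Z)$ of a nonzero functional fixes no nonzero vector. So $\varphi=0$.
- If $k=3$ and $p$ is odd, the bilinear form $(r,r')\mapsto[r\varphi,r']$ is $\mathrm{SL}_2(q)$-invariant, hence alternating. It is symmetric because $R'$ is abelian. So $\varphi=0$.
- If $k=3$ and $q>2$ is even, then $R=V$. Take $t\in N_M(Z)$ acting as $\lambda^{-2}$ on $Z$ and as $\lambda$ on $V/Z$, with $\lambda\ne0,1$. It acts as $\lambda^{-3}\neq\lambda$ on $Q/Z$. Since $\varphi$ is linear, $R$ is the only $t$-invariant companion. Moreover $B_0\langle t\rangle\trianglelefteq B$, since $B/B_0$ embeds in $(\mathbb F^\times\times\mathbb F^\times)\rtimes\mathrm{Aut}(\mathbb F)$ and $t$ is linear.
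- If $(k,q)=(3,2)$, then $B=B_0$, and there are at most two companions.

In every case $B$ normalizes $R$. Unless $(k,q)=(3,2)$, it is the only $B$-invariant companion.

### Step 6. Symmetry between $Q$ and $R$

The group $N(R)$ contains $M$ and $B$. Since $B_0$ is transitive on $R\setminus Z$, the group $N(R)$ is transitive on $R^\#$. As $C(z)\le B$, it contains $C(r)$ for every $r\in R^\#$. By transitivity and (L2), it then contains $N(U)$ for every $1\ne U\le R$.

An element of $C(R)$ centralizes $Z$ and $Q/Z$, so it lies in $P$. Hence $C(R)=R$, and so $O_p(N(R))=R$.

Thus $R$ is large, and $(R,Q)$ satisfies the hypotheses of Theorem C in place of $(Q,V)$. By Step 3, $R$ is a $k$-dimensional $\mathbb F$-space with $\mathrm{SL}(R)\le N(R)/R\le\mathrm{\Gamma L}(R)$.

We may therefore replace $V$ by $R$, and we do so, keeping the notation of Steps 1–5. From now on
$$V=R,\qquad M=N(R),\qquad C\cap M=B,$$
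and the situation is symmetric in $Q$ and $R$.

### Step 7. $C$ and $M$ embed compatibly in $\mathrm{P\Gamma L}_{k+1}(q)$

*The group $C$ splits over $Q$.* Choose a basis of $R$, spanning points $Z_1=Z,Z_2,\dots,Z_k$, in which $S/R$ is the unitriangular group extended by a field automorphism $\bar f$. By (G), $\bar f$ lifts to an element $f\in S$ of the same order.

Put $U_i=Q_i\cap S=C_{Q_i}(Z_1\cdots Z_i)$, of order $q^{k-i+1}$. The group $U_i$ normalizes $U_j$ for $j\le i$, and $f$ normalizes every $U_i$. So $U_2\cdots U_k\langle f\rangle$ is a subgroup of order at most $|S|/q^k$. Its product with $Q=U_1$ contains $R$ and covers $S/R$. Hence it is a complement to $Q$ in $S$. By Gaschütz's theorem, $C\cong Q\rtimes\Gamma$.

*Separate embeddings.* Let $\hat G=\mathrm{P\Gamma L}_{k+1}(q)$. Let $\hat Q$ and $\hat R$ be the groups of upper unitriangular matrices whose off-diagonal entries lie in the first row and the last column, respectively. Put $\hat Z=\hat Q\cap\hat R$.

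Since $N_{\hat G}(\hat Q)\cong\hat Q\rtimes\mathrm{\Gamma L}(\hat Q)$, there is an embedding $\alpha:C\to\hat G$ with $Q\alpha=\hat Q$, $Z\alpha=\hat Z$ and $P\alpha=\hat Q\hat R$. The group $\hat R\alpha^{-1}$ is a $B$-invariant companion. So it equals $R$, unless $(k,q)=(3,2)$.

In that case, a cocycle $\gamma$ representing the nonzero class of $H^1(\Gamma,Q)$ defines an automorphism $g\mapsto g\gamma(g)$ of $C$. By Lemma 2.1, $\gamma(r)\notin Z$ for $r\in R\setminus Z$. So this automorphism interchanges the two companions. Thus in all cases we may assume $R\alpha=\hat R$.

By symmetry, and using the graph automorphism of $\hat G$, there is also an embedding $\beta:M\to\hat G$ with $Q\beta=\hat Q$ and $R\beta=\hat R$.

*Agreement on $P$.* Both embeddings take $B_0$ onto $\hat B_0=O^{p'}(C_{\hat G}(\hat Z))$. The additive endomorphisms of $\hat Q$ commuting with $\hat B_0$ are the scalars. Indeed, such an endomorphism preserves $\hat Z$ and is scalar on $\hat Q/\hat Z$. After subtracting this scalar, it vanishes on $[\hat Q,\hat B_0]=\hat Q$. The same holds for $\hat R$. Therefore $\alpha^{-1}\beta$ is semilinear on $\hat Q$ and on $\hat R$.

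After conjugating $\beta$ by an element of $N_{\hat G}(\hat Z)$, we have $\alpha=\beta$ on $Q$. Then $\alpha^{-1}\beta$ is trivial on $\hat Z$ and on $\hat R/\hat Z$. So it is linear on $\hat R$, and is induced there by an element of $\hat Q$. After one more conjugation, $\alpha=\beta$ on $P$.

*Agreement on $B$.* Since $C_{\hat G}(\hat Q\hat R)=\hat Z$, we have $b\beta=(b\alpha)\delta(b)$ for a cocycle $\delta:B/P\to\hat Z$. It is a homomorphism on $B_0$.

Let $b\in X_2\setminus P$. Then $b\beta$ is a transvection, since $b$ is $M$-conjugate into $Q$. By (4.4), $b\alpha$ is also a transvection. Both are upper unitriangular after a common conjugation in $N_{\hat G}(\hat Z)$. If $\delta(b)\ne1$, comparing ranks shows that $b\alpha$ has the same centre or the same axis as $\delta(b)$. This would force $b\in Q\cup R$. So $\delta(b)=1$.

The conjugates of these elements $b$ generate $B_0$ modulo $P$, so $\delta$ vanishes on $B_0$. By (G), $Z$ is free for the Sylow $p$-subgroup $S/S_0$ of $B/B_0$. So $H^1(B/B_0,Z)=0$. After conjugating $\beta$ by an element of $\hat Z$, we have $\alpha=\beta$ on $B$.

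*The group $G$.* Identify $C$ and $M$ with their images, and put $G=\langle C,M\rangle\le\hat G$. Every positive or negative simple root group lies in $C$ or $M$. So $G$ contains $G_0=\mathrm{PSL}_{k+1}(q)$, and $G=G_0B$.

The diagonal subgroup of each simple root $\mathrm{SL}_2(q)$ lies in $C$ or $M$ and normalizes $Z$. So $B$ contains the diagonal subgroup of $G_0$. It follows that
$$C=N_G(Q),\qquad M=N_G(R),\qquad S\in\mathrm{Syl}_p(G).$$
We may take $S_0$ to be the upper unitriangular group.

### Step 8. Every $\mathcal F$-conjugate of $z$ is a transvection of $G$

Call $u\in S$ *bad* if it is $\mathcal F$-conjugate to $z$ but is not a transvection. Let $u$ be bad, and put
$$E_u=Q_u\cap C,\qquad X_u=C_Q(u).$$

**(a) General properties.** By (4.2), $Q\cap Q_u=1$. Hence $[X_u,E_u]=1$, and by (L3) we have $C_{Q_u}(a)=E_u$ for all $a\in X_u^\#$. In particular $E_u\le C(z)$. After conjugating in $C(z)$, we may assume $E_u\le S$. Then (4.2) gives $C_Q(b)=X_u$ for all $b\in E_u^\#$.

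We have $X_u\ne Q$, and $E_u\ne Q_u$ by weak closure. Choose $a\in Q\setminus X_u$ with $[a,E_u]\le X_u$. Then $b\mapsto[a,b]$ is injective on $E_u$. The symmetric argument in $Q_u$ gives $|X_u|\le|E_u|$. So
$$b\mapsto[a,b]\ \text{ is a bijection }E_u\to X_u. \tag{4.5}$$

Suppose some element of $E_u$ is nonlinear on $Q$. By (G), $X_u$ spans $Q$, so $|X_u|\ge p^k$ and no element of $E_u^\#$ is linear. Then $|E_u|=p$, contrary to (4.5). Hence $E_u\le S_0$.

Finally, every element of $E_u^\#$ is bad. Indeed, a transvection $b\in S\setminus Q$ is $C$-conjugate into $Z_2$. So $Q_b\cap C$ is $C$-conjugate to $X_2$, whose nontrivial elements are transvections.

**(b) A bad element does not act on $Q$ as a transvection.** Suppose that $u$ does. After conjugating in $C$, we have $X_u=X$. By (4.5) and (4.3), $XE_u=T$.

Again by (4.3), $T$ is the unipotent radical of the parabolic subgroup with diagonal blocks of sizes $2$ and $k-1$. We identify $T$ with the additive group of $2\times(k-1)$ matrices, so that $X$ consists of those with second row zero. Then $E_u=Q_u\cap T$ contains exactly one matrix with each second row, and all its nonzero elements have rank 2.

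The subgroups $N_M(T)$ and $N_C(T)$ show that $N(T)$ induces all maps $c\mapsto gch$ with $g\in\mathrm{SL}_2(q)$ and $h\in\mathrm{SL}_{k-1}(q)$. Any such map that fixes $u$ preserves $E_u$.

Suppose $k\ge4$. There are $c\in E_u$ and a column vector $v$ with $uv=0$ and $cv\ne0$. Let $h$ be a transvection with centre $\mathbb Fv$. Then $uh=u$, while $ch-c\in E_u$ has rank 1. This is a contradiction.

Suppose $k=3$. The additive group of matrices $E=E_uu^{-1}$ contains the identity matrix $I$ and is invariant under conjugation by $\mathrm{SL}_2(q)$. It too has exactly one element with each second row. Let $c\in E$ have second row $(\gamma,\delta)$ with $\gamma\ne0$. Its conjugates under upper unitriangular matrices have second rows $(\gamma,\delta+\lambda\gamma)$. So $c+I$ is conjugate to $c$.

Comparing traces and determinants gives $p=2$ and $\mathrm{tr}\,c=1$. This holds whenever $\gamma\neq0$, and the trace is additive, so $q=2$. Then $c$ has order 3 and centralizes $E=\{0,I,c,c+I\}$. Hence a nontrivial 3-element of $C(u)$ centralizes the four-group $E_u\le Q_u$. But a nontrivial 3-element of $C(z)$ fixes only two elements of $Q\cong\mathbb F_2^3$. This contradiction proves (b).

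**(c) If bad elements exist, one of them is regular unipotent.** Let $u$ be bad. Since $M$ is transitive on $R^\#$, we can conjugate $u$ in $M$ so that $z\in[R,u]\cap C_R(u)$. Conjugating further in $C(z)$, we arrange that $u\in S$ and $E_u\le S$.

By (a) and (b), $E_u\cap P=1$. For $b\in E_u^\#$, the group $C_P(b)$ normalizes $E_u$, so $[C_P(b),E_u]\le E_u\cap P=1$. Thus
$$C_P(b)=C_P(E_u)\qquad(b\in E_u^\#). \tag{4.6}$$

Put $d=\dim X_u$ and $d'=\dim C_R(E_u)$. Let $\varepsilon_Q(b)$ be 1 if $Z\le[Q,b]$ and 0 otherwise, and define $\varepsilon_R(b)$ likewise. The fixed spaces of $b$ on the dual modules $Q/Z$ and $R/Z$ have equal dimension. So
$$d+\varepsilon_Q(b)=d'+\varepsilon_R(b)\qquad(b\in E_u^\#).$$
Taking $b=u$ gives $d'\le d$.

Take $a$ as in (4.5), and choose $b$ with $[a,b]=z$. Then $\varepsilon_Q(b)=1$, so $d'=d$ and $\varepsilon_R(b)=1$. Choose $r\in R$ with $[r,b]=z^{-1}$. Then $ar$ centralizes $b$, and hence $E_u$ by (4.6). Therefore
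$$X_u=[a,E_u]\le Q\cap R=Z.$$
So $C_Q(u)=C_R(u)=Z$. This means that all superdiagonal entries of $u$ are nonzero.

**(d) The contradiction.** Let $u$ be as in (c), and put $\nu=u-1$. The group
$$F=C_{S_0}(u)=\{1+c_1\nu+\dots+c_k\nu^k: c_i\in\mathbb F\}$$
is abelian of order $q^k$. By counting, the $S_0$-class of $u$ consists of all elements of $S_0$ with the same superdiagonal as $u$.

The $p$-group $F$ contains $ZE_u$ and normalizes $Q_u$. Choose $w\in Q_u\setminus E_u$ with $[F,w]\le E_u$. Then $f\mapsto[f,w]$ is a homomorphism $F\to E_u$, and by (a) it is bijective on $Z$. So there is $z'\in Z$ such that
$$v=u(1+\nu^{k-1})z'$$
satisfies $[v,w]=u^{-1}$.

As $k\ge3$, the element $v$ is $S_0$-conjugate to $u$. Hence $v^w=(1+\nu^{k-1})z'$ is $\mathcal F$-conjugate to $z$. The matrix $v^w-1$ has rank 2, so $v^w$ is bad. But $v^w\in P\setminus Q$, contrary to (b).

### Step 9. $\mathcal F=\mathcal F_S(G)$

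Let $\mathcal F_0=\langle\mathcal F_S(C),\mathcal F_S(M)\rangle$, and let $\mathcal F'$ be either $\mathcal F$ or $\mathcal F_S(G)$. In both cases $\mathcal F_0\subseteq\mathcal F'$ and $C_{\mathcal F'}(z)\subseteq\mathcal F_S(C)$, and every $\mathcal F'$-conjugate of $z$ is a transvection.

For each transvection $u\in S$ there is an $\mathcal F_0$-morphism $\psi_u:C_S(u)\to S$ taking $u$ to $z$. To construct it, first conjugate $u$ into $R$ by an element of $C$. The image of $C_S(u)$ lies in $C\cap M=B$, so it can be conjugated into $S$ within $B$. Next conjugate the image of $u$ to $z$ in $M$, and apply Sylow's theorem in $C_M(z)$.

By Alperin's fusion theorem, $\mathcal F'$ is generated by automorphisms $\varphi$ of centric subgroups $A\le S$. For such $\varphi$, both $z$ and $u=z\varphi$ lie in $Z(A)$. The composite $\varphi\psi_u$ fixes $z$, so it lies in $\mathcal F_0$. Hence so does $\varphi$.

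Thus $\mathcal F=\mathcal F_0=\mathcal F_S(G)$. Theorem C holds with $m=k+1$. ∎

## 5. Proof of Theorem A

Put $Y=Y_M$, and choose $1\ne z\in V\cap Z(S)\le Z(Q)$.

**Suppose $V\not\le Q$.** The group $\mathrm{Aut}_{M^\circ}(V)=\mathrm{SL}(V)$ is transitive on $V^\#$. The stabilizer of $z$ in $\mathrm{Aut}_{\mathcal F}(V)$ normalizes $\mathrm{Aut}_Q(V)$, because $Q$ is large. So $\mathrm{SL}(V)$ is the normal closure of $\mathrm{Aut}_Q(V)$ in $\mathrm{Aut}_{\mathcal F}(V)$. Hence $\mathrm{Aut}_{\mathcal F}(V)\le\mathrm{\Gamma L}(V)$, and Theorem C gives conclusion 1.

**Suppose $V\le Q$.** Then $Y\ne V$. We have $C_Y(M^\circ)=1$. Otherwise this is a nontrivial subgroup of $Z(Q)$ that is normal in $M$. Then $\mathrm{Aut}_M(Y)$ normalizes $\mathrm{Aut}_Q(Y)$, and $M^\circ$ induces a $p$-group on $V$, contrary to (i).

The group $C_{M^\circ}(V)$ induces a normal $p$-subgroup of $M/C_M(Y)$, so it centralizes $Y$. Hence $Y/V$ embeds in $H^1(\mathrm{SL}_n(q),V)$. This forces $(n,q)=(3,2)$ and $|Y|=16$. Now $C_M(V)$ also induces a normal 2-subgroup of $M/C_M(Y)$. So $C_M(V)=C_M(Y)$, and $\Lambda=\mathrm{Aut}_M(Y)\cong\mathrm{SL}_3(2)$.

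Since $M$ has characteristic 2, the group $Z=\Omega_1Z(S)$ lies in $Y$ (see [HS, §2.2]). It has order 2 by Lemma 2.1. By (L3) and (L1), $C_{\mathcal F}(Z)$ is constrained.

The group $Z(Q)$ centralizes $V$, and hence $Y$. Thus $Y\le C(Z(Q))\le C(Z)$, and $C(Z(Q))\trianglelefteq N(Q)$. If $Y\le O_2(C(Z))$, then
$$Y\le O_2(C(Z(Q)))\le O_2(N(Q))=Q,$$
contrary to (ii). So Theorem B applies and gives conclusion 2.

**All cases occur.** For $\mathrm{Aut}(G_2(3))$, see [HS, §5.4]. Let $\mathrm{PSL}_m(q)\le G\le\mathrm{P\Gamma L}_m(q)$ and $3\le n<m$. Let $Q$ be the group of transvections whose centre is the $S$-invariant point. Every nontrivial subgroup of $Q$ determines this point, so $Q$ is large, and $Q=O_p(N_G(Q))$. Let $M$ be the stabilizer in $G$ of the $S$-invariant subspaces of dimensions $n,n+1,\dots,m-1$. Then $Y_M=Z(O_p(M))$ is a natural $\mathrm{SL}_n(q)$-module for $M^\circ$, and it is not contained in $Q$. ∎

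**Remark.** The bound $n\ge3$ cannot be dropped. In $M_{23}$, the normal subgroup $Q=2^4$ of $2^4{:}\mathrm{Alt}(7)$ is large, and $M=2^4{:}\mathrm{\Gamma L}_2(4)$ satisfies the other hypotheses with $(n,q)=(2,4)$.
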